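\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\occ}{\mathit{occ}}
\newcommand{\Ends}{\mathsf{ends}}
\newcommand{\Match}{\mathsf{match}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\First}{\mathsf{first}}

\title{Simple Matching of Ordered Linear Backreferences via Greedy Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a regular expression with backreferences (rewb), a reference must repeat the substring matched by its capturing group. A rewb is ordered linear if all groups and references occur at the top level of a concatenation and each group receives all its references before the next group begins. Bille, G{\o}rtz, and Jessen~[arXiv 2026] showed how to match such an expression of length $m$ with $k$ references against a string of length $n$ in $O(n^2m+n^2k\log n)$ time and $O(nm)$ space. We give a simpler proof of their theorem, which also improves the time to $O(n^2m)$.

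The proof rests on a greedy rule. In the product graph of the string and an automaton, we visit the starting positions from left to right, and from each one we delete a path that gets as far right as possible. Every match meets a deleted path, and only $O(m)$ deleted paths pass any position. We need no interval tree, suffix tree, or word-level parallelism.
\end{abstract}

\section{Introduction}
A regular expression with backreferences (rewb) may contain \emph{capturing groups} $(e)_i$ and \emph{references} $\backslash i$, where $\backslash i$ matches a copy of the substring matched by group $i$. For instance, $((a|b)^*)_1\,c\,\backslash1$ specifies the strings $qcq$ with $q\in\{a,b\}^*$. A \emph{single linear} rewb has the form
\begin{equation}\label{eq:single}
E=e_0\,(e)_1\,e_1\,\backslash1\;e_2\,\backslash1\cdots e_k\,\backslash1\;e_{k+1},
\end{equation}
where $e,e_0,\ldots,e_{k+1}$ are ordinary regular expressions. An \emph{ordered linear} rewb is a concatenation $R=E_0E_1\cdots E_t$ of single linear rewbs, each with its own group.

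Matching arbitrary rewbs is NP-complete~\cite{Aho}. For single linear rewbs of length $m$ and strings of length $n$, Nogami and Terauchi~\cite{NT} solved the case $k=1$ in $O(n^2m^2)$ time and $O(n+m^2)$ space, and Uezato~\cite{Uezato} solved the general case in $O(kn^2m^2)$ time and $O(n^2m^2)$ space. Nogami, Nakamura, and Terauchi~\cite{NNT} ruled out $O(n^{2-\epsilon}\mathrm{poly}(m))$ time for this class under the orthogonal vectors hypothesis. For one reference, Kumabe and Uezato~\cite{KU} obtained $2^{O(m^2)}n\log^2n$ time. The closest work to ours is by Bille, G{\o}rtz, and Jessen~\cite{BGJ}, whose main theorem handles all ordered linear rewbs with $k$ references in $O(n^2m+n^2k\log n)$ time and $O(nm)$ space.

\subsection{Setup and Results}
The input to the \emph{ordered linear rewb matching problem} is an ordered linear rewb $R$ of length $m$ and a string $Q$ of length $n\geq1$, and the question is whether $Q\in L(R)$. As in~\cite{BGJ}, we use a unit-cost RAM whose words can hold a character or an index, and we measure space in words. We prove the following.

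\begin{theorem}\label{thm:main}
The ordered linear rewb matching problem has a deterministic algorithm that uses $O(n^2m)$ time and $O(nm)$ space, regardless of the number of groups and references.
\end{theorem}

Theorem~\ref{thm:main} implies the main theorem of~\cite{BGJ} and removes its $n^2k\log n$ term. The only result we use without proof is Thompson's automaton construction.

\subsection{Technical Overview}
We keep the outer loop of~\cite{BGJ}: try each substring $q$ of $Q$ as the captured string, and move a set of feasible positions from each copy of $q$ to the next. One move is a query of the following kind. Given sets of positions $X$ and $Y$, which $y\in Y$ end a match of a fixed regular expression that starts in $X$? Here $X$ and $Y$ are no larger than the list of occurrences of $q$, and these lists have total length $O(n^2)$. It therefore suffices to spend $O(m)$ time per element of $X$ and $Y$.

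In~\cite{BGJ}, each element passes through the $\log n$ levels of a tree of dyadic intervals, and state-sets are packed into machine words to offset this cost. We instead give each position a list of $O(m)$ integer triples, and a query just scans the lists. A triple names a path in the product graph and says where the position can enter and leave that path.

Recording reachability relative to chains or paths is an old idea, see Jagadish~\cite{Jagadish} and Thorup~\cite{Thorup}. Our entry and exit numbers, and the way we compute them, are those that Thorup uses for separator paths in planar digraphs. Handling paths one at a time, so that later paths need only cover what earlier ones missed, is the principle behind the pruned path labeling of Yano et al.~\cite{Yano}. Automaton runs between positions that carry equal values also arise in XPath evaluation~\cite{BP}. Our contribution is the rule for choosing the paths, together with the observation that it gives lists of length $O(m)$.

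\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:labels} presents the data structure. Section~\ref{sec:single} applies it to one capturing group, and Section~\ref{sec:ordered} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Strings}
The \emph{positions} of $Q=Q[0]\cdots Q[n-1]$ are the elements of $U=\{0,\ldots,n\}$. For positions $x\leq y$, let $Q[x,y)=Q[x]\cdots Q[y-1]$, so that $Q[x,x)$ is the empty string $\varepsilon$. Let $\occ_q$ be the set of positions at which an occurrence of the string $q$ starts. We count $\varepsilon$ as a substring, with $\occ_\varepsilon=U$. Sets of positions are stored as unsorted lists unless stated otherwise, and $X+d$ means $\{x+d\mid x\in X\}$.

For $X\subseteq U$ and a language $K$, define
\[
\Ends(X,K)=\{y\in U\mid Q[x,y)\in K\text{ for some $x\in X$ with $x\leq y$}\}.
\]
This operation distributes over unions of languages, and directly from the definition,
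\begin{equation}\label{eq:ends}
\Ends(X,KK')=\Ends(\Ends(X,K),K'),\qquad \Ends(X,\{q\})=(X\cap\occ_q)+|q|.
\end{equation}

\subsection{Regular Expressions and Automata}
Regular expressions are built from characters and $\varepsilon$ by concatenation, union, and star, and $L(e)$ denotes the language of $e$. The languages of the single linear rewb~\eqref{eq:single} and of an ordered linear rewb are
\[
L(E)=\bigcup_{q\in L(e)}L(e_0)\,q\,L(e_1)\,q\cdots L(e_k)\,q\,L(e_{k+1}),
\qquad L(E_0\cdots E_t)=L(E_0)\cdots L(E_t).
\]
We write any absent $e_h$ as $\varepsilon$, which changes the length of the rewb by at most a constant factor.

Thompson's construction~\cite{Thompson} converts a regular expression $e$ of length $m$, in $O(m)$ time, into a nondeterministic automaton with $\varepsilon$-transitions that accepts $L(e)$. It has $O(m)$ states and transitions, one start state $\theta$, and one accepting state $\phi$.

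\subsection{Occurrence Lists}
We list substrings by the naive form of partition refinement (see, e.g., Crochemore~\cite{Crochemore}).

\begin{lemma}\label{lem:occ}
The pairs $(|q|,\occ_q)$ for all distinct substrings $q$ of $Q$ can be generated one at a time in $O(n^2)$ total time and $O(n)$ space. Moreover, $\sum_q|\occ_q|\leq(n+1)^2$.
\end{lemma}
\begin{proof}
For each $d=0,\ldots,n$, the lists $\occ_q$ with $|q|=d$ partition $\{0,\ldots,n-d\}$, which bounds the sum. To generate them, first name each character by the index of its first occurrence in $Q$, in $O(n^2)$ time. For $d=0$ the only list is $U$. To go from $d$ to $d+1$, discard position $n-d$ and split each list by putting $x$ in the bucket named by $Q[x+d]$. We reuse one array of $n$ buckets and empty only those that were used, so each length takes $O(n)$ time.
\end{proof}

\section{Path Labels}\label{sec:labels}
Fix a regular expression $e$ of length $m$ and its Thompson automaton. The \emph{product graph} $G$ has a vertex $(z,s)$ for each position $z$ and state $s$. We say that this vertex lies in \emph{column} $z$. There is an edge $(z,s)\to(z,s')$ for each $\varepsilon$-transition from $s$ to $s'$, and, if $z<n$, an edge $(z,s)\to(z+1,s')$ for each transition from $s$ to $s'$ labeled $Q[z]$. The graph has size $O(nm)$, and $(x,\theta)$ reaches $(y,\phi)$ exactly when $x\leq y$ and $Q[x,y)\in L(e)$. Every vertex reaches itself.

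We delete paths from $G$ in rounds $i=0,\ldots,n$. Let $G_i$ be the graph at the start of round $i$, so $G_0=G$. If $(i,\theta)$ has already been deleted, the round does nothing. Otherwise, it has three steps.
\begin{description}
\item[Step 1.] Let $r_i$ be the rightmost column that $(i,\theta)$ reaches in $G_i$. Choose a simple path $p_0,\ldots,p_\ell$ in $G_i$ from $(i,\theta)$ to that column.
\item[Step 2.] For each position $z$ with $i\leq z\leq r_i$, append the triple $(i,\In_i(z),\Out_i(z))$ to a list called the \emph{label} of $z$, where
\begin{align*}
\In_i(z)&=\min\{j\mid (z,\theta)\text{ reaches }p_j\text{ in }G_i\},\\
\Out_i(z)&=\max\{j\mid p_j\text{ reaches }(z,\phi)\text{ in }G_i\},
\end{align*}
with $\min\emptyset=\infty$ and $\max\emptyset=-\infty$. We say that round $i$ \emph{covers} these positions.
\item[Step 3.] Delete the vertices $p_0,\ldots,p_\ell$.
\end{description}

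\begin{lemma}\label{lem:build}
Every label consists of $O(m)$ triples, and all labels can be built in $O(n^2m)$ time and $O(nm)$ space.
\end{lemma}
\begin{proof}
No edge skips a column, so a round that covers $z$ deletes a vertex of column $z$. The column has $O(m)$ vertices, which bounds the label of $z$ and hence the space.

It remains to perform a round in $O(nm)$ time. Step~1 is one breadth-first search. To find $\Out_i$, search from $p_\ell,p_{\ell-1},\ldots,p_0$ in this order. The search from $p_j$ skips marked vertices and marks the others it finds with $j$. After each search, everything reachable from a marked vertex is marked, so skipping loses nothing. Thus each vertex gets the largest $j$ for which $p_j$ reaches it, if there is one, and each edge is scanned at most once. To find $\In_i$, do the same along reversed edges in the order $p_0,\ldots,p_\ell$.
\end{proof}

The labels determine all matches of $e$ in $Q$.

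\begin{lemma}\label{lem:key}
The vertex $(x,\theta)$ reaches $(y,\phi)$ in $G$ if and only if some round $i$ covers both $x$ and $y$ and has $\In_i(x)\leq\Out_i(y)$.
\end{lemma}
\begin{proof}
Given such a round, walk from $(x,\theta)$ to $p_{\In_i(x)}$, follow the path of the round to $p_{\Out_i(y)}$, and continue to $(y,\phi)$.

Conversely, let $W$ be a path in $G$ from $(x,\theta)$ to $(y,\phi)$. Its first vertex is gone by the end of round $x$, so there is a first round $i\leq x$ that deletes some vertex $p_j$ of $W$. All of $W$ is present in $G_i$. Hence $(i,\theta)$ reaches $(y,\phi)$ in $G_i$ by way of $p_j$, and the choice of $r_i$ gives $y\leq r_i$. Thus $i\leq x\leq y\leq r_i$, so round $i$ covers $x$ and $y$. The parts of $W$ before and after $p_j$ show that $\In_i(x)\leq j\leq\Out_i(y)$.
\end{proof}

\begin{example}
Let $Q=abab$ and $e=a(a|b)^*b$. For brevity, use the automaton $\theta\xrightarrow{a}s\xrightarrow{b}\phi$ with loops on $a$ and $b$ at $s$. Round $0$ may choose the path $(0,\theta),(1,s),(2,s),(3,s),(4,s)$. Its finite values are $\In_0(0)=0$, $\In_0(2)=3$, $\Out_0(2)=1$, and $\Out_0(4)=3$. They certify exactly the three matches $Q[0,2)$, $Q[0,4)$, and $Q[2,4)$. Each later round deletes a single vertex.
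\end{example}

\subsection{Match Queries}
For $X,Y\subseteq U$, define
\[
\Match_e(X,Y)=\Ends(X,L(e))\cap Y.
\]

\begin{lemma}\label{lem:query}
After $O(n^2m)$ preprocessing time, and using $O(nm)$ space, any query $\Match_e(X,Y)$ can be answered in $O(m(1+|X|+|Y|))$ time.
\end{lemma}
\begin{proof}
Build the labels and an array $\First[0..n]$ whose entries are $\infty$ between queries. To answer a query, scan the label of each $x\in X$, and for each round $i$ in it set $\First[i]\gets\min(\First[i],\In_i(x))$. Then scan the label of each $y\in Y$, and report $y$ if $\First[i]\leq\Out_i(y)$ for some round $i$ in it. Finally, scan the labels of $X$ again to reset the array. The answer is correct by Lemma~\ref{lem:key}, and the bounds follow from Lemma~\ref{lem:build}.
\end{proof}

\section{Single Linear Rewbs}\label{sec:single}
Let $E$ be a rewb of the form~\eqref{eq:single} and of length $m$. Given a set $S$ of starting positions, we compute $\Ends(S,L(E))$.

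\subsection{Algorithm}
\paragraph{Preprocessing}
Apply Lemma~\ref{lem:query} to each of $e,e_0,\ldots,e_{k+1}$. Set $B=\Match_{e_0}(S,U)$ and $Z=\emptyset$, and store these two sets as Boolean arrays.

\paragraph{Processing a substring}
For each distinct substring $q$ of $Q$, including $\varepsilon$, obtain $|q|$ and $\occ_q$ from Lemma~\ref{lem:occ}. Take any $x\in\occ_q$ and test whether $q\in L(e)$ by the query $\Match_e(\{x\},\{x+|q|\})$. If so, compute
\[
X_0=(B\cap\occ_q)+|q|,\qquad
X_h=\Match_{e_h}(X_{h-1},\occ_q)+|q|\quad\text{for }h=1,\ldots,k,
\]
and add the elements of $X_k$ to $Z$.

\paragraph{Postprocessing}
Return $\Match_{e_{k+1}}(Z,U)$.

\subsection{Analysis}
The lengths of $e,e_0,\ldots,e_{k+1}$ sum to $O(m)$, so preprocessing and postprocessing take $O(n^2m)$ time and $O(nm)$ space. Each $X_h$ is a shifted subset of $\occ_q$. By Lemma~\ref{lem:query}, processing $q$ therefore takes $O(m|\occ_q|)$ time over all $h$, and by Lemma~\ref{lem:occ} this sums to $O(n^2m)$ over all $q$. We keep only the two latest sets $X_h$, so the additional space is $O(n)$.

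\subsection{Correctness}
Put $K_{q,h}=L(e_0)\,q\,L(e_1)\,q\cdots L(e_h)\,q$. By~\eqref{eq:ends}, the sets computed for $q$ satisfy $X_0=\Ends(S,L(e_0)\,q)$ and $X_h=\Ends(X_{h-1},L(e_h)\,q)$, and hence $X_h=\Ends(S,K_{q,h})$ by induction. If $q$ does not occur in $Q$, then $\Ends(S,K_{q,k})$ is empty. At the end of the loop we thus have
\[
Z=\Ends\Bigl(S,\bigcup_{q\in L(e)}K_{q,k}\Bigr),
\]
and the algorithm returns $\Ends(Z,L(e_{k+1}))=\Ends(S,L(E))$. Together with the analysis, this gives the next lemma.

\begin{lemma}\label{lem:single}
For a single linear rewb $E$ of length $m$ and any $S\subseteq U$, the set $\Ends(S,L(E))$ can be computed in $O(n^2m)$ time and $O(nm)$ space.
\end{lemma}

\section{Ordered Linear Rewbs}\label{sec:ordered}
Let $R=E_0\cdots E_t$ have length $m$. Starting from $S_0=\{0\}$, compute $S_{j+1}=\Ends(S_j,L(E_j))$ for $j=0,\ldots,t$ by Lemma~\ref{lem:single}, and accept if $n\in S_{t+1}$. The lengths of the $E_j$ sum to $O(m)$, so this takes $O(n^2m)$ time and $O(nm)$ space. By~\eqref{eq:ends} we have $S_{t+1}=\Ends(\{0\},L(R))$, which contains $n$ exactly when $Q\in L(R)$. This completes the proof of Theorem~\ref{thm:main}.

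\begin{thebibliography}{99}

\bibitem{Aho}
A.~V. Aho.
Algorithms for finding patterns in strings.
In \emph{Handbook of Theoretical Computer Science, Volume A}, pages 255--300, 1990.

\bibitem{BGJ}
P.~Bille, I.~L. G{\o}rtz, and R.~S. Jessen.
Regular expression matching with ordered linear backreferences.
arXiv:2609.16914, 2026.

\bibitem{BP}
M.~Boja\'nczyk and P.~Parys.
XPath evaluation in linear time.
In \emph{Proc. PODS}, pages 241--250, 2008.

\bibitem{Crochemore}
M.~Crochemore.
An optimal algorithm for computing the repetitions in a word.
\emph{Inf. Process. Lett.}, 12(5):244--250, 1981.

\bibitem{Jagadish}
H.~V. Jagadish.
A compression technique to materialize transitive closure.
\emph{ACM Trans. Database Syst.}, 15(4):558--598, 1990.

\bibitem{KU}
S.~Kumabe and Y.~Uezato.
On the complexity of the matching problem of regular expressions with backreferences.
In \emph{Proc. ICALP}, 2026. arXiv:2605.07289.

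\bibitem{NNT}
T.~Nogami, Y.~Nakamura, and T.~Terauchi.
Hardness of regular expression matching with extensions.
arXiv:2601.03020, 2026.

\bibitem{NT}
T.~Nogami and T.~Terauchi.
Efficient matching of some fundamental regular expressions with backreferences.
In \emph{Proc. MFCS}, 2025. arXiv:2504.18247.

\bibitem{Thompson}
K.~Thompson.
Regular expression search algorithm.
\emph{Commun. ACM}, 11(6):419--422, 1968.

\bibitem{Thorup}
M.~Thorup.
Compact oracles for reachability and approximate distances in planar digraphs.
\emph{J. ACM}, 51(6):993--1024, 2004.

\bibitem{Uezato}
Y.~Uezato.
Matching regular-typed pattern languages: Quadratic-time algorithms.
In \emph{Proc. CPM}, LIPIcs 369, article 11, 2026.

\bibitem{Yano}
Y.~Yano, T.~Akiba, Y.~Iwata, and Y.~Yoshida.
Fast and scalable reachability queries on graphs by pruned labeling with landmarks and paths.
In \emph{Proc. CIKM}, 2013.

\end{thebibliography}

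\end{document}
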